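\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short existence proof under natural growth]{A short existence proof for equations with natural growth in the gradient and distributional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adimurthi and Phuc on finite energy solutions of $-\Delta_p u=|\nabla u|^p+\sigma$ in a bounded open set, and of its extension to Leray--Lions operators. The sharp smallness constant and the full range of exponential regularity are retained. The proof uses one approximation, one a priori estimate and a direct compactness argument, and the only result on nonlinear equations that it quotes is the Leray--Lions existence theorem. It needs no decomposition of the datum: it is enough that $\sigma$ lie in the dual energy space and satisfy a form bound.
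\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\RR^n$ be bounded and open, let $p>1$, and put $p'=p/(p-1)$. This paper deals with the Dirichlet problem
\begin{equation}\label{model}
-\Delta_p u=|\nabla u|^p+\sigma \ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\end{equation}
for a distribution $\sigma$, and with its generalization
\begin{equation}\label{general}
-\dv\cA(x,u,\nabla u)=\cB(x,u,\nabla u)+\sigma\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\end{equation}
whose structure is described in Section \ref{sec:structure}. Solutions are sought in the energy space $X=W^{1,p}_0(\Om)$, normed by $\norm{u}=\norm{\nabla u}_{L^p(\Om)}$. The norm of the dual space $X^*$ is written $\norm{\cdot}_*$.

Some smallness of $\sigma$ is needed. If $\sigma\ge0$ and \eqref{model} is solvable, then $\int|\varphi|^p\,d\sigma\le(p-1)^{p-1}\norm{\varphi}^p$ for all $\varphi\in C_c^\infty(\Om)$; see \cite{HMV,JMV}. V.~Ferone and Murat \cite{FM2,FM3} found finite energy solutions for data that are small in Lebesgue or Lorentz spaces. Jaye, Maz'ya and Verbitsky \cite{JMV} treated form bounded distributions, and obtained solutions of locally finite energy with no boundary condition. The following theorem of Adimurthi and Phuc \cite[Theorem 1.2]{AP} gives solutions in $X$ for every constant below $(p-1)^{p-1}$.

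\begin{theorem}\label{thm:model}
{\rm (i)} Let $u\in X$ solve \eqref{model} and satisfy
\begin{equation}\label{PS}
\int_\Om|\varphi|^p|\nabla u|^p\,dx\le A\norm{\varphi}^p\qquad\forall\varphi\in C_c^\infty(\Om).
\end{equation}
Then $\sigma=\dv F-|F|^{p'}$ for some $F\in L^{p'}(\Om,\RR^n)$, and \eqref{PS} holds with $|F|^{p'}$ in place of $|\nabla u|^p$. Both $\sigma$ and $|F|^{p'}$ lie in $X^*$.

{\rm (ii)} Let $\sigma=\dv F+f$, with $F\in L^{p'}(\Om,\RR^n)$ and with $f$ a locally finite signed measure whose total variation $|f|$ lies in $X^*$. Assume that $0<\lambda<(p-1)^{p-1}$ and
\begin{equation}\label{small}
p\int_\Om|F||\varphi|^{p-1}|\nabla\varphi|\,dx+\int_\Om|\varphi|^p\,d|f|\le\lambda\norm{\varphi}^p\qquad\forall\varphi\in C_c^\infty(\Om).
\end{equation}
Then \eqref{model} has a solution $u\in X$ that satisfies \eqref{PS} with $A=A(p)$, and
\[
e^{\frac{\delta u}{p-1}}-1\in X\qquad\text{for }0\le\delta<\delta_0=(p-1)\lambda^{-\frac1{p-1}}.
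\]
If $\lambda<(p-1)^{\min\{1,p-1\}}$, then $e^{\frac{u}{p-1}}-1$ and $e^u-1$ both lie in $X$.
\end{theorem}

In \cite{AP} this result is applied to nonnegative measures and to the Schr\"odinger type equation satisfied by $e^{u/(p-1)}$. Our aim is a simpler proof of it, and of its counterpart \cite[Theorem 2.3]{AP} for \eqref{general}.

\begin{remark}\label{rem:form}
The only property of the datum in (ii) that we use is
\begin{equation}\label{form}
\sigma\in X^*\quad\text{and}\quad |\langle\sigma,|\varphi|^p\rangle|\le\lambda\norm{\varphi}^p\qquad\forall\varphi\in C_c^\infty(\Om).
\end{equation}
To check it, mollify $|\varphi|$ and $|\varphi|^p$. This gives $\int|\varphi|\,d|f|\le\norm{|f|}_*\norm{\varphi}$, so that $\sigma\in X^*$, and
\[
\langle\sigma,|\varphi|^p\rangle=-\int_\Om F\cdot\nabla|\varphi|^p\,dx+\int_\Om|\varphi|^p\,df,
\]
whose absolute value is at most the left side of \eqref{small}. Form bounds of this type are the hypothesis of \cite{JMV}.
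\end{remark}

The proof in \cite{AP} refines that of \cite{FM2,FM3}. It truncates $\cB$, adds an absorption term $\varepsilon|u|^{p-2}u$, and makes separate estimates for two ranges of exponents, using quasicontinuous representatives. It then takes two limits. The first rests on the theorem of Boccardo and Murat \cite{BM}, and the second on a long term-by-term proof that the truncations converge strongly. We make three changes.
\begin{enumerate}
\item We cut off $\cB$ so that it vanishes where $|u|\ge k$. The absorption term and the first limit are then unnecessary.
\item We test with a truncation of $e^{p\mu u^\pm}-1$, and split this function into a $p$-th power and a Lipschitz remainder. One computation covers both ranges of exponents, without capacities.
\item For compactness we test with $g(u_k)(\arctan u_k-\arctan u)^+$, where $g$ is an exponential weight. The gradient term cancels pointwise, except on a tail that the a priori estimate controls.
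\end{enumerate}

The tools have a long history, and our contribution is the way they are combined. Exponential test functions go back to Boccardo, Murat and Puel; see, e.g., \cite{BMP}. The exponential energy bound, and its use to control a weight frozen at a high level, come from \cite{FM2,FM3,AP}. Cancelling the gradient term by one-sided weights, with positive and negative parts treated separately, is a technique of Boccardo, Segura de Le\'on and Trombetti \cite{BST}, Porretta \cite{Por}, and Porretta and Segura de Le\'on \cite{PS}. For bounded solutions, an argument close to (3) appears in A.~Ferone, Mercaldo and Segura de Le\'on \cite[Section 3.2]{FMS}. The passage from monotonicity to convergence of the gradients is classical (see \cite{LL} and \cite[Lemma 5]{BMP}), and we include the few lines it takes.

\section{Equations of general structure}\label{sec:structure}

Our assumptions are those of \cite{AP}. The inequalities below hold for a.e.\ $x\in\Om$, all $s\in\RR$ and all $\xi,\eta\in\RR^n$.

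\medskip
\noindent{\bf Assumption on $\cA$.} The map $\cA:\Om\times\RR\times\RR^n\to\RR^n$ is Carath\'eodory, and for some $\alpha_0>0$ and $a_0,a_1\ge0$,
\begin{gather}
(\cA(x,s,\xi)-\cA(x,s,\eta))\cdot(\xi-\eta)>0\quad\text{if }\xi\ne\eta,\label{mono}\\
\cA(x,s,\xi)\cdot\xi\ge\alpha_0|\xi|^p,\label{coer}\\
|\cA(x,s,\xi)|\le a_0|\xi|^{p-1}+a_1|s|^{p-1}.\label{growth}
\end{gather}

\noindent{\bf Assumption on $\cB$.} The map $\cB:\Om\times\RR\times\RR^n\to\RR$ is Carath\'eodory, and for some $m>0$ and $b_0,b_1,\gamma_0\ge0$,
\begin{equation}\label{Bcond}
|\cB(x,s,\xi)|\le b_0|\xi|^p+b_1|s|^m,\qquad \cB(x,s,\xi)\sign(s)\le\alpha_0\gamma_0|\xi|^p.
\end{equation}

\begin{definition}
We call $u\in X$ a solution of \eqref{general} if $\cB(x,u,\nabla u)$ is locally integrable and the equation holds in $\mathcal D'(\Om)$.
\end{definition}

\begin{theorem}\label{thm:general}
Assume \eqref{mono}--\eqref{Bcond}. Let $\sigma$ satisfy \eqref{form}, with $\lambda>0$ and $\lambda\gamma_0^{p-1}<\alpha_0(p-1)^{p-1}$. Then \eqref{general} has a solution $u\in X$ such that $e^{\mu|u|}-1\in X$ for every $\mu>0$ satisfying
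\begin{equation}\label{mu}
\lambda\mu^p<\alpha_0(p\mu-\gamma_0).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:range}
Write $\mu=\delta/(p-1)$ with $\delta>0$, and put $\delta_0=(p-1)(\alpha_0/\lambda)^{1/(p-1)}$. The hypothesis on $\lambda$ says that $\gamma_0<\delta_0$. If $\gamma_0\le\delta<\delta_0$, then
\[
\lambda\mu^p<\alpha_0\mu\le\alpha_0(\mu+\delta-\gamma_0)=\alpha_0(p\mu-\gamma_0).
\]
So \eqref{mu} holds in this range, which is the first range in \cite[Theorem 2.3]{AP}. In particular, some $\mu$ satisfies \eqref{mu}. The second range there consists of the $\delta>\gamma_0$ with
\[
\lambda<\Big(\frac{p-1}{\delta}\Big)^p\alpha_0\Big(\frac{\delta}{p-1}+\delta-\gamma_0\Big),
\]
and this inequality is \eqref{mu} itself. By Remark \ref{rem:form}, Theorem \ref{thm:general} therefore contains that theorem.
\end{remark}

We write $T_k(t)=\max\{-k,\min\{t,k\}\}$ for $k\ge0$, and $t^\pm=\max\{\pm t,0\}$. We use freely the chain rule for piecewise $C^1$ Lipschitz functions, the vanishing of the gradient a.e.\ on level sets, and the following consequence of reflexivity and Rellich's theorem:
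\begin{equation}\label{weak}
\text{if $v_j$ is bounded in $X$ and $v_j\to v$ a.e., then $v\in X$ and $v_j\rightharpoonup v$ in $X$.}
\end{equation}
For example, the inequality in \eqref{form} extends to all $\varphi\in X\cap L^\infty(\Om)$. Indeed, approximate $\varphi$ in $X$ and a.e.\ by uniformly bounded $\varphi_j\in C_c^\infty(\Om)$, and apply \eqref{weak} to $|\varphi_j|^p$.

Section \ref{sec:estimate} contains the a priori estimate, and Section \ref{sec:approx} applies it to the approximate solutions. Theorem \ref{thm:general} is proved in Section \ref{sec:limit}, and Theorem \ref{thm:model} is deduced in Section \ref{sec:model}. The hypotheses of Theorem \ref{thm:general} are in force in Sections \ref{sec:estimate}--\ref{sec:limit}.

\section{An exponential estimate}\label{sec:estimate}

\begin{proposition}\label{prop:estimate}
Let $\mu$ satisfy \eqref{mu} and let $k>0$. Suppose that $u\in X$ and $H\in L^\infty(\Om)$ satisfy $-\dv\cA(x,u,\nabla u)=H+\sigma$, with
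\[
H\sign(u)\le\alpha_0\gamma_0|\nabla u|^p\ \text{ in }\Om,\qquad H=0\ \text{ on }\{|u|\ge k\}.
\]
Then $\|e^{\mu|T_k(u)|}-1\|\le M_\mu$, where $M_\mu$ does not depend on $k$, $u$ or $H$.
\end{proposition}

\begin{proof}
Fix a sign, and put
\[
y=T_k(u^\pm),\qquad w=e^{\mu y}-1,\qquad \phi=e^{p\mu y}-1=(1+w)^p-1.
\]
These are bounded nonnegative elements of $X$. Test the equation with $\pm\phi$. The product $H\phi$ vanishes outside $\{0<\pm u<k\}$, so $\pm H\phi\le\alpha_0\gamma_0e^{p\mu y}|\nabla y|^p$. By \eqref{coer}, the principal part contributes at least $\alpha_0p\mu\int e^{p\mu y}|\nabla y|^p\,dx$. Since $|\nabla w|=\mu e^{\mu y}|\nabla y|$, we get
\begin{equation}\label{energy}
\kappa\norm{w}^p\le|\langle\sigma,\phi\rangle|,\qquad \kappa:=\alpha_0(p\mu-\gamma_0)\mu^{-p}.
\end{equation}

By \eqref{mu} we can choose $\theta>1$ with $\lambda\theta^p<\kappa$. For $t\ge0$ let
\[
h(t)=\min\{\theta t,\,1+t\},\qquad r(t)=(1+t)^p-1-h(t)^p.
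\]
Both functions vanish at $0$, and $h$ is $\theta$-Lipschitz. The function $r$ equals $-1$ for $t\ge1/(\theta-1)$, so it is Lipschitz with a constant $L=L(p,\theta)$. As $\phi=h(w)^p+r(w)$, condition \eqref{form} gives
\[
|\langle\sigma,\phi\rangle|\le\lambda\theta^p\norm{w}^p+L\norm{\sigma}_*\norm{w}.
\]
With \eqref{energy}, this yields $\norm{w}^{p-1}\le L\norm{\sigma}_*/(\kappa-\lambda\theta^p)$. The functions $w$ for the two signs add up to $e^{\mu|T_k(u)|}-1$.
\end{proof}

\section{Solutions of a cut-off equation}\label{sec:approx}

We use the theorem of Leray and Lions \cite{LL} (see also \cite[Chapter 2]{Li}) in the following form. \emph{If $\cA$ satisfies \eqref{mono}--\eqref{growth}, $\cB$ is a bounded Carath\'eodory function and $\sigma\in X^*$, then \eqref{general} has a solution in $X$.}

For $k=1,2,\dots$ define
\[
\cB_k(x,s,\xi)=T_{(k-|s|)^+}\big(\cB(x,s,\xi)\big).
\]
This is a bounded Carath\'eodory function satisfying \eqref{Bcond}. It vanishes if $|s|\ge k$, and it equals $\cB$ if $|s|+|\cB|\le k$. Hence there is $u_k\in X$ with
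\begin{equation}\label{approx}
\int_\Om\cA_k\cdot\nabla\phi\,dx=\int_\Om H_k\phi\,dx+\langle\sigma,\phi\rangle\qquad\forall\phi\in X,
\end{equation}
where $\cA_k=\cA(x,u_k,\nabla u_k)$ and $H_k=\cB_k(x,u_k,\nabla u_k)$. By Proposition \ref{prop:estimate},
\begin{equation}\label{exp}
\|e^{\mu|T_k(u_k)|}-1\|\le M_\mu\qquad\text{for all $k$ and all $\mu$ satisfying \eqref{mu}.}
\end{equation}

\begin{proposition}\label{prop:tail}
Along a subsequence, $u_k$ converges to some $u\in X$ weakly in $X$, strongly in $L^p(\Om)$ and a.e. Moreover,
\begin{equation}\label{tail}
\lim_{N\to\infty}e^{\gamma_0N}\tau(N)=0,\qquad \tau(N):=\limsup_{k\to\infty}\int_{\{|u_k|\ge N\}}|\nabla u_k|^p\,dx.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\mu$ satisfying \eqref{mu}, and let $G_k=u_k-T_k(u_k)$. Since $H_kG_k=0$, testing \eqref{approx} with $G_k$ gives
\begin{equation}\label{G}
\alpha_0\norm{G_k}^p\le\langle\sigma,G_k\rangle.
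\end{equation}
Thus $G_k$ is bounded in $X$. So is $T_k(u_k)$, by \eqref{exp}, and the subsequence exists. Along it $G_k\to0$ a.e., so \eqref{weak} and \eqref{G} give $\norm{G_k}\to0$. By \eqref{exp},
\[
\int_{\{|u_k|\ge N\}}|\nabla u_k|^p\,dx\le\norm{G_k}^p+(M_\mu/\mu)^p\,e^{-p\mu N}.
\]
This proves \eqref{tail}, because \eqref{mu} forces $p\mu>\gamma_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:limit}

We work along the subsequence of Proposition \ref{prop:tail}. By \eqref{exp} and \eqref{weak}, $e^{\mu|u|}-1\in X$ for every $\mu$ satisfying \eqref{mu}. It remains to show that $u$ is a solution. Fix $\beta>b_0/\alpha_0$, and put
\[
\rho(s)=\frac{e^{-\beta|s|}}{1+s^2},\qquad D_k=\big(\cA_k-\cA(x,u_k,\nabla u)\big)\cdot\nabla(u_k-u)\ge0.
\]

\medskip
\noindent{\bf Step 1: $\rho(u_k)D_k\to0$ in $L^1(\Om)$.}
We have $D_k=0$ a.e.\ on $\{u_k=u\}$. Replacing $u_k,u,\sigma,\cA,\cB$ by
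\[
-u_k,\quad -u,\quad -\sigma,\quad -\cA(x,-s,-\xi),\quad -\cB(x,-s,-\xi)
\]
preserves the hypotheses, \eqref{approx}, \eqref{tail} and $\rho(u_k)D_k$. It therefore suffices to treat the integral over $\{u_k>u\}$.

Fix $N>0$ and define
\[
g(s)=\begin{cases}e^{\beta s},&s\le0,\\ e^{\gamma_0\min\{s,N\}},&s>0,\end{cases}
\qquad z_k=(\arctan u_k-\arctan u)^+.
\]
The function $g$ is bounded and Lipschitz, and $0\le z_k\le\pi$. So $z_k$ and $g(u_k)z_k$ are bounded in $X$. They tend to $0$ a.e., and hence weakly in $X$.

The weight $g$ is chosen so that, a.e.\ in $\Om$,
\begin{equation}\label{cancel}
H_k\,g(u_k)-\cA_k\cdot\nabla[g(u_k)]\le C+\alpha_0\gamma_0e^{\gamma_0N}|\nabla u_k|^p\chi_{\{u_k\ge N\}},
\end{equation}
with $C=b_1\sup_{t\ge0}t^me^{-\beta t}$. On $\{u_k\le0\}$ this follows from \eqref{coer}, the first inequality in \eqref{Bcond} and $\alpha_0\beta>b_0$. On $\{0<u_k<N\}$ the left side is nonpositive, by \eqref{coer} and the second inequality in \eqref{Bcond}. On $\{u_k\ge N\}$ we have $\nabla[g(u_k)]=0$, and that second inequality applies again.

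Test \eqref{approx} with $g(u_k)z_k$ and use \eqref{cancel}. Since $\int z_k\,dx\to0$ and $\langle\sigma,g(u_k)z_k\rangle\to0$, we obtain
\begin{equation}\label{tested}
\limsup_{k\to\infty}\int_\Om g(u_k)\,\cA_k\cdot\nabla z_k\,dx\le\pi\alpha_0\gamma_0e^{\gamma_0N}\tau(N).
\end{equation}

Next we express the left side in terms of $D_k$. We have
\[
\nabla z_k=\chi_{\{u_k>u\}}\frac{\nabla(u_k-u)}{1+u_k^2}+E_k,\qquad
|E_k|\le\Big|\frac1{1+u_k^2}-\frac1{1+u^2}\Big|\,|\nabla u|,
\]
and $E_k\to0$ in $L^p$ by dominated convergence. By \eqref{growth} and Vitali's theorem, $g(u_k)\cA(x,u_k,\nabla u)$ converges strongly in $L^{p'}$, while $\nabla z_k\rightharpoonup0$ in $L^p$. Also, $\cA_k$ is bounded in $L^{p'}$. Hence, as $k\to\infty$,
\begin{align*}
\int_{\{u_k>u\}}\frac{g(u_k)}{1+u_k^2}D_k\,dx
&=\int_\Om g(u_k)\big(\cA_k-\cA(x,u_k,\nabla u)\big)\cdot(\nabla z_k-E_k)\,dx\\
&=\int_\Om g(u_k)\,\cA_k\cdot\nabla z_k\,dx+o(1).
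\end{align*}
Since $g(s)\ge e^{-\beta|s|}$, inequality \eqref{tested} now gives
\[
\limsup_{k\to\infty}\int_{\{u_k>u\}}\rho(u_k)D_k\,dx\le\pi\alpha_0\gamma_0e^{\gamma_0N}\tau(N).
\]
The left side does not depend on $N$, so it is zero by \eqref{tail}.

\medskip
\noindent{\bf Step 2: convergence of the gradients.}
By Step 1, $D_k\to0$ a.e.\ along a further subsequence. By \eqref{coer}, \eqref{growth} and Young's inequality,
\begin{equation}\label{young}
|\nabla u_k|^p\le C\big(D_k+|\nabla u|^p+|u_k|^p\big).
\end{equation}
So for a.e.\ $x$ the sequence $\nabla u_k(x)$ is bounded. Each of its cluster points $\xi$ satisfies $(\cA(x,u,\xi)-\cA(x,u,\nabla u))\cdot(\xi-\nabla u)=0$ at $x$, and thus equals $\nabla u(x)$ by \eqref{mono}. Hence $\nabla u_k\to\nabla u$ a.e.

For each $N$, Step 1 and \eqref{young} show that $|\nabla u_k|^p\chi_{\{|u_k|<N\}}$ is equi-integrable. Since $\tau(N)\to0$, the sequence $|\nabla u_k|^p$ is equi-integrable as well.

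\medskip
\noindent{\bf Step 3: passage to the limit.}
By Step 2, $\cA_k\to\cA(x,u,\nabla u)$ and $H_k\to\cB(x,u,\nabla u)$ a.e. The sequence $\cA_k$ is bounded in $L^{p'}$, and
\[
|H_k|\le b_0|\nabla u_k|^p+b_1|T_k(u_k)|^m.
\]
The last term is bounded in $L^2$, by \eqref{exp} and Poincar\'e's inequality. So both $\cA_k$ and $H_k$ are equi-integrable, and they converge in $L^1$ by Vitali's theorem. Letting $k\to\infty$ in \eqref{approx} with $\phi\in C_c^\infty(\Om)$ shows that $u$ solves \eqref{general}. \qed

\section{Proof of Theorem \ref{thm:model}}\label{sec:model}

(i) Take $F=-|\nabla u|^{p-2}\nabla u$. Then $|F|^{p'}=|\nabla u|^p$ and $\sigma=\dv F-|F|^{p'}$. By H\"older's inequality and \eqref{PS},
\[
\int_\Om|F|^{p'}|\varphi|\,dx\le\norm{u}^{p-1}A^{1/p}\norm{\varphi}\qquad\forall\varphi\in C_c^\infty(\Om).
\]
Thus $|F|^{p'}\in X^*$, and so $\sigma\in X^*$.

(ii) By Remark \ref{rem:form}, Theorem \ref{thm:general} applies with $\alpha_0=\gamma_0=1$. It gives a solution $u\in X$ with $e^{\mu|u|}-1\in X$ whenever $\lambda\mu^p<p\mu-1$. For such $\mu$ and for $0\le\nu\le\mu$ we have
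\[
|\nabla e^{\nu T_j(u)}|\le|\nabla e^{\mu|T_j(u)|}|\le|\nabla e^{\mu|u|}|,
\]
so letting $j\to\infty$ and using \eqref{weak} gives $e^{\nu u}-1\in X$. By Remark \ref{rem:range}, we may take $\mu=\delta/(p-1)$ for any $\delta\in[1,\delta_0)$, and this interval is nonempty. Hence $e^{\delta u/(p-1)}-1\in X$ for all $\delta\in[0,\delta_0)$, including $\delta=1$.

Now suppose that $\lambda<(p-1)^{\min\{1,p-1\}}$. If $p\le2$, take $\mu=1/(p-1)\ge1$. If $p>2$, then $\lambda<p-1$, so we may take $\mu=1$. In both cases $\nu=1$ is allowed, and $e^u-1\in X$.

Finally, let $\varphi\in C_c^\infty(\Om)$ and test \eqref{model} with $|\varphi|^p\in C^1_c(\Om)$. By \eqref{form} and Young's inequality,
\begin{align*}
\int_\Om|\varphi|^p|\nabla u|^p\,dx
&\le p\int_\Om\big(|\varphi||\nabla u|\big)^{p-1}|\nabla\varphi|\,dx+\lambda\norm{\varphi}^p\\
&\le\frac{p-1}{p}\int_\Om|\varphi|^p|\nabla u|^p\,dx+(p^{p-1}+\lambda)\norm{\varphi}^p.
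\end{align*}
This gives \eqref{PS} with $A=p^p+p(p-1)^{p-1}$. \qed

\end{document}
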